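\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\conv}{^{\smile}}

\begin{document}

\begin{frontmatter}

\title{Crowns in Relation Algebras:\\ J\'onsson's Problem on Varieties of Height Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice of varieties of relation algebras has three atoms, and J\'onsson asked for the varieties lying immediately above them. We show that there are continuum many. Continuum many of them are generated by subalgebras of the complex algebra of the countably infinite Boolean group, and continuum many others are generated by non-representable algebras. We obtain these results by adapting the vertical crowns of Fussner and Galatos from idempotent residuated chains to relation algebras. The atoms of our algebras are distances arranged in two-element layers. Multiplication and residuation move between and within the layers, and a fixed term leads back to the first layer, so every non-constant element generates the whole algebra. Using the same algebras, we prove that it is undecidable whether a finite set of equations axiomatizes the third atom, or whether it holds in some cover of that atom. Since our representable examples are De Morgan monoids, we also obtain continuum many extensions of the relevance logic $\m{R^t}$ immediately below one of its maximal consistent extensions.
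\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the bottom of the lattice of varieties of relation algebras. Tarski \cite{Tar56} proved that this lattice has exactly three atoms, generated by algebras $\m M_1$, $\m M_2$ and $\m M_3$ with at most four elements. J\'onsson \cite{Jon82} posed the problem of determining the next level, that is, the varieties of height two. We prove that this level has the cardinality of the continuum. Two features of the result deserve emphasis. First, it holds both inside and outside the representable relation algebras, and already for symmetric algebras of subsets of a single abelian group. Second, it rules out an effective solution of J\'onsson's problem: no algorithm decides whether a given finite set of equations holds in some cover of $\V(\m M_3)$.

The covers of $\V(\m M_1)$ and $\V(\m M_2)$ are known (see \cite{AJN91,KK20}), so the problem is about $\V(\m M_3)$. Finitely many covers of this variety have been found, notably by Jipsen and Luk\'acs \cite{Jip92,JL94}. To the best of our knowledge, it has remained open whether there are infinitely many. The closest earlier results weaken the axioms. Jipsen, Kramer and Maddux \cite{JKM95} found infinitely many covers among \emph{semiassociative} relation algebras, and Koussas and Kowalski \cite{KK20} found continuum many there. Both papers pass through tense algebras, and leave the associative case open. In a neighboring setting, $\m M_3$ is also the De Morgan monoid $\m D_4$, and Moraschini, Raftery and Wannenburg \cite{MRW20} exhibited infinitely many covers of $\V(\m D_4)$ among varieties of De Morgan monoids.

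Our construction takes its design from Fussner and Galatos \cite{FG2}. They describe the one-generated $^\star$-involutive idempotent residuated chains as \emph{vertical crowns}, which are stacks of layers with at most two elements each. One unary operation passes to an adjacent layer and another passes to the other element of the same layer, so any non-identity element generates the whole crown. Each two-element layer also carries a bit that may be chosen freely. (The doubly infinite crowns go back to Galatos \cite{Gal05}, who used them to obtain continuum many minimal varieties of residuated lattices; see also \cite{FMS}.) A second idea of \cite{FG2} is to split an algebra into a totally ordered skeleton and a family of blocks, and to amalgamate these separately.

Both ideas carry over to relation algebras once idempotence is given up. Our skeleton is the additive monoid of natural numbers, viewed as a set of distances, and the block over $n\geq 1$ is a layer $\{n,n^+\}$. Amalgamation only ever requires sums of distances, and sums lie in the skeleton. Triangles on the remaining distances may therefore be forbidden at will without harming associativity. We spend part of this freedom on a way back to the first layer, and the rest on storing information. No theorem of \cite{FG2} is needed in the proofs.

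Some further ingredients are also borrowed. The scheme of building infinite algebras that are generated uniformly by each non-constant element is that of \cite{Gal05,JKM95,KK20}. Distance monoids and their shortest-path amalgams are studied by Conant \cite{Con17}. Forbidding configurations on distances that such amalgams never use is the idea behind the Henson constraints in Cherlin's work on metrically homogeneous graphs \cite{Che11}. All of our generating algebras are infinite, and we do not settle whether $\V(\m M_3)$ has infinitely many \emph{finitely generated} covers.

\paragraph{Outline of the paper} In Section~\ref{s:prelim}, we recall the facts about relation algebras that we use, and give a criterion for an algebra to generate a cover of $\V(\m M_3)$.

In Section~\ref{s:crowns}, we introduce \emph{metric crowns}. These come in a plain and a twisted form. After proving that both are relation algebras, we represent the plain ones over a Boolean group (Section~\ref{s:rep}) and show that the twisted ones have no representation (Section~\ref{s:nonrep}). In Section~\ref{s:sub}, we describe subalgebra generation in metric crowns.

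In Section~\ref{s:covers}, we assemble these results. Theorem~\ref{t:main} gives continuum many varieties of height two, and Theorem~\ref{t:undec} gives the undecidability results. We finish by drawing the consequences for De Morgan monoids and relevance logic.

\section{Relation algebras and logical preliminaries}\label{s:prelim}

\subsection{Relation algebras and their atom structures}

A \emph{relation algebra} is a Boolean algebra $(A,\wedge,\vee,\neg,\bot,\top)$ with a monoid structure $(A,\cdot,e)$ and a unary operation $\conv$ such that
\[
xy\wedge z=\bot \iff x\conv z\wedge y=\bot \iff zy\conv\wedge x=\bot .
\]
These algebras form a finitely based variety; see \cite{Mad06} for background. A relation algebra is \emph{representable} if it embeds into a product of algebras of all binary relations on a set. It is \emph{symmetric} if it satisfies $x\conv=x$, and \emph{square-increasing} if it satisfies $x\leq x^2$. A symmetric relation algebra is a commutative residuated lattice, in which $x\to y:=\neg(x\cdot\neg y)$ is the largest $z$ with $xz\leq y$.

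We write $f:=\neg e$ and call $\bot,e,f,\top$ the \emph{constant} elements. In a non-trivial relation algebra satisfying $f^2=\top$, the constant elements form a four-element subalgebra, and this is $\m M_3$. The variety generated by $\m A$ is denoted by $\V(\m A)$.

Our algebras will be specified by triples of atoms, using the following standard fact.

\begin{lemma}\label{l:atomstructure}
Let $D$ be a set, let $0\in D$, and let $C\subseteq D^3$ be closed under permutations of the coordinates. Suppose that:
\begin{enumerate}
\item $(0,v,w)\in C$ iff $v=w$;
\item if $(u,v,w),(u',v',w)\in C$, then $(u,u',w'),(v,v',w')\in C$ for some $w'$.
\end{enumerate}
Then the power set of $D$ is a symmetric relation algebra, with $e=\{0\}$ and
\[
XY=\{w : (u,v,w)\in C\text{ for some }u\in X,\ v\in Y\}.
\]
\end{lemma}

\begin{proof}
Closure under permutations gives commutativity and the defining equivalences, and condition 1 makes $e$ a unit. Suppose that $z\in(XY)Z$. Then $(y,x,w),(t,z,w)\in C$ for some $x\in X$, $y\in Y$, $t\in Z$ and $w\in D$. By condition 2, $(y,t,w'),(x,z,w')\in C$ for some $w'$, so $z\in X(YZ)$. The reverse inclusion follows by commutativity.
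\end{proof}

\subsection{Varieties of height two}

The next theorem collects the general facts that we need; see \cite{Jon67,Jon82,Mad06}.

\begin{theorem}\label{t:facts}\
\begin{enumerate}
\item A relation algebra is subdirectly irreducible iff it is simple iff it is non-trivial and $\top x\top=\top$ for all $x\neq\bot$. Hence subalgebras and ultrapowers of simple relation algebras are simple.
\item The lattice of varieties of relation algebras is distributive, and every subdirectly irreducible member of $\V(\m A)$ is a homomorphic image of a subalgebra of an ultrapower of $\m A$.
\item From any universal first-order sentence, one can compute an equation that holds in exactly the same simple relation algebras.
\end{enumerate}
\end{theorem}

Because of the ultrapowers in item 2, it is not enough to find an algebra with only two subalgebras. Generation must also be uniform.

\begin{lemma}\label{l:criterion}
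Let $\m A$ be a simple relation algebra satisfying $f^2=\top$ and generated by a non-constant element $a$. Suppose that there is a unary term $s$ such that $a\in\{s(x),s(\neg x)\}$ for every non-constant $x\in A$. Then:
\begin{enumerate}
\item The only subalgebras of $\m A$ are $\m M_3$ and $\m A$.
\item Every simple member of $\V(\m A)$ is isomorphic to $\m M_3$ or has a subalgebra isomorphic to $\m A$.
\item $\V(\m M_3)$ is the unique non-trivial proper subvariety of $\V(\m A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A subalgebra with a non-constant element contains $a$.

2. By Theorem~\ref{t:facts}(1,2), a simple member of $\V(\m A)$ is isomorphic to a subalgebra $\m B$ of an ultrapower of $\m A$. If all elements of $\m B$ are constant, then $\m B\cong\m M_3$. Otherwise, let $x\in B$ be non-constant. By \L o\'s's theorem, one of $s(x)$ and $s(\neg x)$ is the image of $a$ under the diagonal embedding. So $\m B$ contains the diagonal copy of $\m A$.

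3. Varieties of relation algebras are generated by their simple members, so by 2 a non-trivial subvariety of $\V(\m A)$ is $\V(\m M_3)$ or $\V(\m A)$. These two differ, since $\m M_3$ is the only simple member of $\V(\m M_3)$ by Theorem~\ref{t:facts}(2).
\end{proof}

\subsection{The bridge to relevance logic}\label{s:bridge}

A \emph{De Morgan monoid} is a distributive lattice with a commutative monoid structure $(A,\cdot,e)$ and a unary operation $\neg$ such that $x\leq x^2$, $\neg\neg x=x$, and $xy\leq z\iff x\cdot\neg z\leq\neg y$. The axiomatic extensions of the relevance logic $\m{R^t}$ correspond, by a dual lattice isomorphism, to the varieties of De Morgan monoids; see \cite{MRW20}.

The inequality $x\wedge\neg x\leq y$ says that $\neg$ is Boolean complementation. In its presence, the last condition above becomes $xy\wedge z=\bot\iff xz\wedge y=\bot$. The De Morgan monoids satisfying this inequality are therefore term-equivalent to the square-increasing symmetric relation algebras, and $\m D_4$ corresponds to $\m M_3$.

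\section{The structure of metric crowns}\label{s:crowns}

\subsection{The skeleton of distances}

Let $D$ be the chain
\[
0<1<1^+<2<2^+<3<3^+<\cdots .
\]
We call $\{n,n^+\}$ the $n$th \emph{layer}, call the elements $n^+$ \emph{raised}, and put $\fl{n}=\fl{n^+}=n$. The natural numbers form the \emph{skeleton} of $D$. Define
\[
u\oplus 0=0\oplus u=u,\qquad u\oplus v=\fl{u}+\fl{v}\quad\text{for }u,v\neq 0 .
\]
This operation is commutative and associative. It is also order-preserving, since $u<u\oplus v$ whenever $v\neq0$. The sum of two non-zero distances is an integer $\geq2$, and so it never belongs to
\[
J:=\{1\}\cup\{n^+:n\geq1\}.
\]

A triple in $D^3$ is \emph{metric} if each entry is at most the $\oplus$-sum of the other two. It suffices to check this for a largest entry. In particular, $(0,v,w)$ is metric iff $v=w$.

\subsection{Metric crowns}

Fix a set $T$ of three-element sets of positive integers. In the \emph{plain} case, the \emph{forbidden} triples are the permutations of
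\begin{enumerate}
\item[(F1)] $(n^+,n^+,1)$, for all $n\geq1$, and
\item[(F2)] $(i^+,j^+,k^+)$, for all $\{i,j,k\}\in T$.
\end{enumerate}
In the \emph{twisted} case, we additionally forbid
\begin{enumerate}
\item[(F3)] $(1^+,1^+,1^+)$ and $(2,2,2)$.
\end{enumerate}
A triple is \emph{admissible} if it is metric and not forbidden. The triples (F1) will provide the way back to the first layer, the triples (F2) store information, and the triples (F3) obstruct representations. Unless we say otherwise, statements apply to both cases.

\begin{lemma}\label{l:admissible}\
\begin{enumerate}
\item A metric triple other than $(2,2,2)$ is admissible if it has an entry outside $J$, or if it has at most one raised entry.
\item $(u,v,u\oplus v)$ is admissible for all $u,v\in D$.
\item If $(u,v,w)$ and $(u',v',w)$ are admissible, then $(u,u',w')$ and $(v,v',w')$ are admissible for some $w'$.
\end{enumerate}
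\end{lemma}

\begin{proof}
1. Every forbidden triple other than $(2,2,2)$ lies in $J^3$ and has at least two raised entries.

2. The triple is metric and differs from $(2,2,2)$. It has an entry outside $J$, namely $0$ or $u\oplus v$.

3. If $u=0$, then $w=v$ and we may take $w'=u'$. The cases in which $v$, $u'$ or $v'$ is $0$ are symmetric, so assume that all four are non-zero. Put
\[
w'=\min(u\oplus u',\,v\oplus v'),
\]
an integer $\geq 2$. We claim that $(u,u',w')$ is metric. This is clear if $w'=u\oplus u'$. If $w'=v\oplus v'$, then $w'\leq u\oplus u'$ and
\[
u\leq v\oplus w\leq v\oplus v'\oplus u'=w'\oplus u',\qquad
u'\leq v'\oplus w\leq v'\oplus v\oplus u=w'\oplus u .
\]
By symmetry, $(v,v',w')$ is metric too. By 1, both triples are admissible unless one of them is $(2,2,2)$.

Suppose, say, that $v=v'=w'=2$. Since $v\oplus v'=4$, we have $u\oplus u'=2$, and so $u,u'\in\{1,1^+\}$. If $u=u'$, we use $0$ in place of $w'$. Otherwise we use $1$, since $(1,1^+,1)$ and $(2,2,1)$ are admissible by 1.
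\end{proof}

By Lemmas~\ref{l:atomstructure} and \ref{l:admissible}(3), the admissible triples make the power set of $D$ a symmetric relation algebra. We are interested in a small part of it.

\begin{lemma}\label{l:fincofin}
The finite and cofinite subsets of $D$ form a simple subalgebra. In it, $X^2=\top$ iff $X$ is cofinite. In particular, $f^2=\top$.
\end{lemma}

\begin{proof}
The product of two finite sets is finite, since admissible triples are metric. Let $X$ be cofinite and $u\in Y$. If $u=0$, then $X\subseteq XY$. If $u\neq0$, then for all sufficiently large $w$ we have $\fl{w}\in X$, and $(\fl{w},u,w)$ is admissible by Lemma~\ref{l:admissible}(1). In both cases $XY$ is cofinite. So we have a subalgebra.

By Lemma~\ref{l:admissible}(2), $\{u\}\top=\top$ for all $u$, so the subalgebra is simple. Finally, $(n,n,w)$ is admissible for all sufficiently large integers $n$, so the square of a cofinite set contains every $w$.
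\end{proof}

We denote this subalgebra by $\m A_T$ in the plain case and by $\m A_T^\circ$ in the twisted case, and call both \emph{metric crowns}. The plain crowns are square-increasing, because every triple $(u,u,u)$ is admissible in the plain case.

\begin{example}
In every metric crown, $\{1\}^2=\{0,1,1^+,2\}$ and $\{1\}\{1^+\}=\{1,2\}$. The element $\{1^+\}^2$ is $\{0,1^+,2\}$ in $\m A_T$, and it is $\{0,2\}$ in $\m A_T^\circ$. The element $\{3^+\}^2$ consists of all distances up to $6$ \emph{except} $1$. Gaps of this last kind will let us recover the first layer from any other.
\end{example}

\subsection{Representability of plain crowns}\label{s:rep}

In this subsection, admissibility refers to the plain case. A \emph{Boolean group} is an abelian group satisfying $g+g=0$. A \emph{norm} on such a group $G$ is a map $\nu\colon G\to D$ such that $\nu(g)=0$ iff $g=0$, and $(\nu(g),\nu(h),\nu(g+h))$ is admissible for all $g,h\in G$.

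\begin{lemma}\label{l:extension}
Let $\nu$ be a norm on $G$, let $g\in G$, and let $(u,v,\nu(g))$ be admissible with $u,v\neq0$. Then $\nu$ extends to a norm on $G\times\mathbb Z_2$ for which some element $p$ has $\nu(p)=u$ and $\nu(p+g)=v$.
\end{lemma}

\begin{proof}
Identify $G$ with $G\times\{0\}$, let $p=(0,1)$, and for $h\in G$ define
\[
\nu(p+h):=\mu(h):=\min\bigl(u\oplus\nu(h),\ v\oplus\nu(h+g)\bigr).
\]
Since $(u,v,\nu(g))$ is metric, $\mu(0)=u$ and $\mu(g)=v$. For $h\notin\{0,g\}$, the value $\mu(h)$ is an integer $\geq2$. In particular, $\mu$ never takes the value $0$.

Up to permutation, the new triples have the form $(\mu(h),\mu(h'),\nu(h+h'))$ with $h,h'\in G$. We first check that these are metric. From
\[
\nu(h)\leq\nu(h')\oplus\nu(h+h')\quad\text{and}\quad \nu(h+g)\leq\nu(h'+g)\oplus\nu(h+h')
\]
we get $\mu(h)\leq\mu(h')\oplus\nu(h+h')$, and likewise with $h$ and $h'$ exchanged. It remains to show that $\nu(h+h')\leq\mu(h)\oplus\mu(h')$. If both minima are attained at their first argument, use $\nu(h+h')\leq\nu(h)\oplus\nu(h')$. If both are attained at their second, use $\nu(h+h')\leq\nu(h+g)\oplus\nu(h'+g)$. Otherwise we may assume that $\mu(h)=u\oplus\nu(h)$ and $\mu(h')=v\oplus\nu(h'+g)$, and then
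\[
\nu(h+h')\leq\nu(h)\oplus\nu(g)\oplus\nu(h'+g)\leq\nu(h)\oplus u\oplus v\oplus\nu(h'+g)=\mu(h)\oplus\mu(h').
\]

Now suppose that such a triple is forbidden. All of its entries then lie in $J$, so $h,h'\in\{0,g\}$ and $h\neq h'$. The triple is thus a permutation of $(u,v,\nu(g))$, which is admissible. This is a contradiction.
\end{proof}

The \emph{complex algebra} of a Boolean group $G$ is its power set, with product $X+Y$, unit $\{0\}$ and trivial converse. It is representable, via $X\mapsto\{(g,h):g+h\in X\}$.

\begin{theorem}\label{t:rep}
Every plain crown $\m A_T$ embeds into the complex algebra of the countably infinite Boolean group. In particular, $\m A_T$ is representable.
\end{theorem}

\begin{proof}
Start from the trivial group and apply Lemma~\ref{l:extension} countably many times. Each finite stage gives rise to countably many requests $(g,u,v)$, so we can arrange that every request is eventually met. The union is a countably infinite Boolean group $G$ with a norm $\nu$ such that, for all $g\in G$ and $u,v\in D$,
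\[
g\in\nu^{-1}(u)+\nu^{-1}(v)\iff(u,v,\nu(g))\text{ is admissible}.
\]
Here the cases $u=0$ and $v=0$ hold automatically. Taking $g=0$ and $u=v$ shows that $\nu$ is onto. Hence $X\mapsto\nu^{-1}(X)$ is the required embedding.
\end{proof}

\subsection{Failure of representability for twisted crowns}\label{s:nonrep}

\begin{proposition}\label{p:nonrep}
No twisted crown $\m A_T^\circ$ is representable.
\end{proposition}

\begin{proof}
Suppose otherwise. Being simple, $\m A_T^\circ$ then embeds into the algebra of all binary relations on a set. Write $R_u$ for the relation representing $\{u\}$, and choose $(p,q)\in R_3$.

For $w\in\{2,3,4\}$ the triple $(1^+,w,3)$ is admissible. So there is a point $z_w$ with $(p,z_w)\in R_{1^+}$ and $(z_w,q)\in R_w$. The three points $z_w$ are distinct, because $R_2,R_3,R_4$ are disjoint. Since $\{1^+\}^2=\{0,2\}$, any two of them are related by $R_2$. This gives $2\in\{2\}^2$, contrary to (F3).
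\end{proof}

\section{Subalgebra generation in metric crowns}\label{s:sub}

Throughout this section, $\m A$ is any metric crown, plain or twisted.

\subsection{Moving between layers}

For $u\in D$, let $B(u)=\{v\in D:v\leq u\}$ be the \emph{ball} of radius $u$. Balls play the part of the elements of a vertical crown. Multiplying by $B(1)$ takes $B(n)$ to the next layer, and the operation $x\mapsto x\to x^2$ takes it to the other ball of its own layer. Define the term
\[
x^\sharp:=(x\to x^2)\wedge\neg x .
\]

\begin{lemma}\label{l:balls}
Let $m,n$ be positive integers.
\begin{enumerate}
\item $B(m)B(n)=B(m+n)$.
\item $B(n)\to B(2n)=B(n^+)$, and hence $B(n)^\sharp=\{n^+\}$.
\item $\{n^+\}^2=B(2n)\setminus\{1\}$, provided that $n\geq2$.
\item Each singleton is the value at $\{1\}$ of a unary term that does not depend on $\m A$. In particular, $\{1\}$ generates $\m A$.
\end{enumerate}
\end{lemma}

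\begin{proof}
1. The inclusion $\subseteq$ holds because admissible triples are metric. For the converse, assume that $m\leq n$. Since $0\in B(m)$, the product contains $B(n)$. If $n<w\leq m+n$, then $(m,n,w)$ is admissible by Lemma~\ref{l:admissible}(1).

2. We have $w\in B(n)\to B(2n)$ iff $B(n)\{w\}\subseteq B(2n)$. By Lemma~\ref{l:admissible}(2), the largest element of $B(n)\{w\}$ is $n\oplus w$. Finally, $n\oplus w\leq2n$ iff $w\leq n^+$.

3. The triple $(n^+,n^+,w)$ is metric iff $w\leq2n$. It is not of the form (F2), because the members of $T$ have three elements. It is not of the form (F3), because $n\geq2$. It is of the form (F1) iff $w=1$.

4. Let $b=e\vee\{1\}=B(1)$. By 1 and 2, we have $b^n=B(n)$, $\{n^+\}=(b^n)^\sharp$ and $\{n+1\}=b^{n+1}\wedge\neg b^n\wedge\neg(b^n)^\sharp$. Every element of $\m A$ is a Boolean combination of singletons.
\end{proof}

\subsection{Returning to the first layer}

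In any relation algebra, call an element $x$ \emph{small} if $x\not\leq e$ and $x^2\neq\top$. By Lemma~\ref{l:fincofin}, the small elements of $\m A$ are the finite sets containing a non-zero distance. The \emph{radius} of such a set $X$ is the positive integer $\fl{\max X}$. Define the term
\[
s(x):=x^8\wedge\neg\bigl(((x^4)^\sharp)^2\bigr).
\]

\begin{lemma}\label{l:seed}\
\begin{enumerate}
\item If $X\in A$ is non-constant, then $X$ or $\neg X$ is small.
\item If $X$ is small of radius $m$, then $X^4=B(4m)$, and $XB(1)$ is small of radius $m+1$.
\item If $X$ is small, then $s(X)=\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. One of $X$ and $\neg X$ is finite, and it is neither $\emptyset$ nor $\{0\}$.

2. By Lemma~\ref{l:admissible}(2), the largest element of $XB(1)$ is $m+1$, and the largest element of $X^2$ is $2m$. Hence $X^4\subseteq B(4m)$. Conversely, let $w\leq4m$. If $w\neq 2m$, then $(2m,2m,w)$ is admissible by Lemma~\ref{l:admissible}(1), so $w\in X^4$. Also $2m\in X^4$, since $0,2m\in X^2$.

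3. Let $n=4m$, where $m$ is the radius of $X$. By 2 and Lemma~\ref{l:balls}, we have $X^8=B(2n)$, $(X^4)^\sharp=\{n^+\}$ and $\{n^+\}^2=B(2n)\setminus\{1\}$.
\end{proof}

\begin{lemma}\label{l:rigid}
Isomorphic metric crowns have the same admissible triples.
\end{lemma}

\begin{proof}
Let $h$ be an isomorphism between two metric crowns. Since $\{1\}$ is small, so is $h(\{1\})$. By Lemma~\ref{l:seed}(3),
\[
h(\{1\})=h(s(\{1\}))=s(h(\{1\}))=\{1\}.
\]
By Lemma~\ref{l:balls}(4), $h$ fixes every singleton. Now note that $(u,v,w)$ is admissible iff $\{w\}\leq\{u\}\{v\}$.
\end{proof}

\section{Covers}\label{s:covers}

It remains to put the pieces together. We count the covers of $\V(\m M_3)$, show that they cannot be recognized effectively, and then turn to relevance logic.

\subsection{Continuum many varieties of height two}

\begin{proposition}\label{p:cover}
Every metric crown has exactly two subalgebras and generates a variety whose only non-trivial proper subvariety is $\V(\m M_3)$. Two metric crowns generate the same variety only if they have the same admissible triples.
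\end{proposition}

\begin{proof}
By Lemmas~\ref{l:fincofin}, \ref{l:balls}(4) and \ref{l:seed}, the hypotheses of Lemma~\ref{l:criterion} hold with $a=\{1\}$. This gives the first claim.

Suppose that $\V(\m A)=\V(\m A')$ for metric crowns $\m A$ and $\m A'$. By Lemma~\ref{l:criterion}(2), $\m A$ embeds into $\m A'$. By Lemma~\ref{l:criterion}(1), the embedding is onto. Now apply Lemma~\ref{l:rigid}.
\end{proof}

\begin{theorem}\label{t:main}
There are exactly $2^{\aleph_0}$ varieties of relation algebras of height two. More precisely, $\V(\m M_3)$ has:
\begin{enumerate}
\item $2^{\aleph_0}$ covers generated by square-increasing subalgebras of the complex algebra of the countably infinite Boolean group;
\item $2^{\aleph_0}$ covers generated by non-representable symmetric relation algebras.
\end{enumerate}
In each case the generators are countable, simple, and have exactly two subalgebras.
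\end{theorem}

\begin{proof}
For $L\subseteq\{2,3,\dots\}$, let $T(L)=\{\{n,n+1,n+2\}:n\in L\}$. When $n\geq2$ we have $(n+2)^+\leq2n+1$, so the triple $(n^+,(n+1)^+,(n+2)^+)$ is metric. It is therefore admissible for $T(L)$ iff $n\notin L$.

By Proposition~\ref{p:cover}, the varieties $\V(\m A_{T(L)})$ are pairwise distinct covers of $\V(\m M_3)$, and so are the varieties $\V(\m A^\circ_{T(L)})$. Items 1 and 2 now follow from Theorem~\ref{t:rep} and Proposition~\ref{p:nonrep}. A countable language has at most $2^{\aleph_0}$ varieties, which gives the upper bound.
\end{proof}

\begin{corollary}
Every locally finite variety of relation algebras containing $\m M_3$ has $2^{\aleph_0}$ covers.
\end{corollary}

\begin{proof}
Let $\mathcal W$ be such a variety. A metric crown $\m A$ is infinite and one-generated, so $\mathcal W\cap\V(\m A)=\V(\m M_3)$. By distributivity, $\mathcal W\vee\V(\m A)$ covers $\mathcal W$, and distinct varieties $\V(\m A)$ give distinct joins.
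\end{proof}

\subsection{Undecidability}

So far we have stored one bit in each layer, as a vertical crown does. The triples (F2) can also hold a two-dimensional array, and this array can be read by terms.

A \emph{tile system} $\tau$ consists of a set $\{1,\dots,q\}$ with two binary relations $H$ and $V$. A \emph{tiling} is a map $\theta\colon\{1,2,\dots\}^2\to\{1,\dots,q\}$ such that $(\theta(i,j),\theta(i+1,j))\in H$ and $(\theta(i,j),\theta(i,j+1))\in V$ for all $i,j$. By Berger's theorem \cite{Ber66}, it is undecidable whether a given tile system has a tiling. (By compactness, tiling the quadrant is equivalent to tiling the plane.)

Given $\tau$, let $K=4(q+2)$, and write $b$ for the term $e\vee s(z)$. For $1\leq t\leq q$, let $P_t(x,y,z)$ be the equation
\[
\bigl((x^Kb^t)^\sharp\cdot(y^Kb^{q+1})^\sharp\bigr)\wedge(x^Ky^K)^\sharp=\bot .
\]
Let $\sigma_\tau$ be the universal sentence asserting the following.
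\begin{enumerate}
\item[(a)] If $x$ is non-constant, then $x$ or $\neg x$ is small.
\item[(b)] If $x$ and $z$ are small, then $xb$ is small and $xb\neq x$.
\item[(c)] If $x,y,z$ are small, then $P_t(x,y,z)$ holds for exactly one $t$.
\item[(d)] If $x,y,z$ are small and $P_t(x,y,z)$ holds, then $P_{t'}(xb,y,z)$ implies $(t,t')\in H$, and $P_{t'}(x,yb,z)$ implies $(t,t')\in V$.
\end{enumerate}
Let $\mathcal V_\tau$ be the variety of symmetric relation algebras satisfying $f^2=\top$ and the equation obtained from $\sigma_\tau$ by Theorem~\ref{t:facts}(3). A finite basis for $\mathcal V_\tau$ can be computed from $\tau$.

\begin{lemma}\label{l:tiling}\
\begin{enumerate}
\item $\m M_3\in\mathcal V_\tau$, and every finite member of $\mathcal V_\tau$ lies in $\V(\m M_3)$.
\item If $\tau$ has no tiling, then $\mathcal V_\tau=\V(\m M_3)$.
\item If $\tau$ has a tiling, then $\mathcal V_\tau$ contains a plain crown.
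\end{enumerate}
\end{lemma}

\begin{proof}
1 and 2. The algebra $\m M_3$ has no small elements and no non-constant ones, so it satisfies $\sigma_\tau$.

Let $\m B$ be a simple member of $\mathcal V_\tau$ not isomorphic to $\m M_3$. It has a non-constant element, so by (a) it has a small element $z$. Put $b=e\vee s(z)$, $x_1=z$ and $x_{i+1}=x_ib$. Since $e\leq b$, condition (b) shows that $x_1<x_2<\cdots$ and that all $x_i$ are small. Thus $\m B$ is infinite.

By (c), we may define $\theta(i,j)$ to be the unique $t$ such that $P_t(x_i,x_j,z)$ holds. By (d), $\theta$ is a tiling. Both claims follow, since every relation algebra is a subdirect product of its simple quotients.

3. Given a tiling $\theta$, let
\[
\Delta(i,j,t)=\{Ki+t,\ Kj+q+1,\ K(i+j)\},\qquad T=\{\Delta(i,j,\theta(i,j)):i,j\geq1\}.
\]
The three numbers in $\Delta(i,j,t)$ have the distinct residues $t$, $q+1$ and $0$ modulo $K$. So $\Delta(i,j,t)$ has three elements and determines $i$, $j$ and $t$. Moreover, each of these numbers is strictly less than the sum of the other two. Hence the triple
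\[
\bigl((Ki+t)^+,\ (Kj+q+1)^+,\ (K(i+j))^+\bigr)
\]
is metric, and it fails to be admissible for $T$ iff $t=\theta(i,j)$.

We verify $\sigma_\tau$ in $\m A_T$. Condition (a) is Lemma~\ref{l:seed}(1). Let $x,y,z$ be small, with $x$ of radius $i$ and $y$ of radius $j$. By Lemma~\ref{l:seed}, we have $b=B(1)$, and $xb$ and $yb$ are small of radii $i+1$ and $j+1$. This gives (b).

Since $4$ divides $K$, Lemmas~\ref{l:seed}(2) and \ref{l:balls}(1) give $x^K=B(Ki)$ and $y^K=B(Kj)$. By Lemma~\ref{l:balls}(1,2), $P_t(x,y,z)$ says exactly that the displayed triple is not admissible. So $P_t(x,y,z)$ holds iff $t=\theta(i,j)$. This gives (c), and (d) follows because $\theta$ is a tiling.
\end{proof}

\begin{theorem}\label{t:undec}
Let $\mathcal W$ be a variety of relation algebras containing all plain crowns, such as the variety of all, of all representable, or of all square-increasing symmetric relation algebras. Given a finite set of equations, let $\mathcal V$ be the subvariety of $\mathcal W$ that it defines. Each of the following is undecidable:
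\begin{enumerate}
\item whether $\mathcal V=\V(\m M_3)$;
\item whether $\mathcal V$ contains a cover of $\V(\m M_3)$;
\item whether $\mathcal V$ is finitely generated;
\item whether $\mathcal V$ is locally finite;
\item whether $\mathcal V$ is generated by its finite members.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal V=\mathcal W\cap\mathcal V_\tau$ and apply Lemma~\ref{l:tiling}. If $\tau$ has no tiling, then $\mathcal V=\V(\m M_3)$. In this case 1, 3, 4 and 5 hold and 2 fails.

If $\tau$ has a tiling, then $\mathcal V$ contains a plain crown. This crown generates a cover of $\V(\m M_3)$ and is infinite and one-generated, while all finite members of $\mathcal V$ lie in $\V(\m M_3)$. In this case 2 holds and 1, 3, 4 and 5 fail. The result follows from Berger's theorem.
\end{proof}

\subsection{De Morgan monoids and relevance logic}

By Section~\ref{s:bridge}, the square-increasing symmetric relation algebras form a finitely based variety of De Morgan monoids, and this variety contains every plain crown. Theorem~\ref{t:main}(1) therefore determines the number of covers of one of the atoms studied in \cite{MRW20}.

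\begin{corollary}
The variety $\V(\m D_4)$ has exactly $2^{\aleph_0}$ covers in the lattice of varieties of De Morgan monoids.
\end{corollary}

Let $\m{L}(\m D_4)$ be the logic of $\m D_4$, which is a maximal consistent axiomatic extension of $\m{R^t}$. Translating Theorems~\ref{t:main}(1) and \ref{t:undec} through Section~\ref{s:bridge} gives the following.

\begin{theorem}\
\begin{enumerate}
\item There are $2^{\aleph_0}$ axiomatic extensions of $\m{R^t}$ whose only consistent proper axiomatic extension is $\m{L}(\m D_4)$.
\item For finitely axiomatized extensions of $\m{R^t}$, each of the following properties is undecidable: coinciding with $\m{L}(\m D_4)$, tabularity, local tabularity, and the finite model property.
\end{enumerate}
Both statements remain true for the extensions containing the axiom $(p\wedge\neg p)\to q$.
\end{theorem}

\end{document}
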